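\documentclass[12pt]{amsart}
\usepackage{amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\LL}{\mathcal L}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Ric}{\operatorname{Ric}}

\title[Complete $\lambda$-hypersurfaces without area growth]
{Complete $\lambda$-hypersurfaces with $H-\lambda\ge0$ and no assumption on the area growth}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Cheng and Wei proved that a complete embedded $\lambda$-hypersurface in $\R^{n+1}$ with polynomial area growth, $H-\lambda\ge0$ and $\lambda(f_3(H-\lambda)-S)\ge0$ is a generalized cylinder. We remove the assumption on the area growth in all dimensions when $\lambda\ne0$, and for $n\le7$ when $\lambda=0$. For $\lambda\le0$ our results also cover immersions. In particular, we classify all complete mean convex self-shrinkers of dimension at most seven. For $\lambda<0$ we show that $H-\lambda\ge0$ alone implies convexity.
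\end{abstract}

\maketitle

\section{Introduction}

Let $X:M\to\R^{n+1}$, $n\ge2$, be a smooth connected immersed hypersurface with unit normal $N$ and second fundamental form $A=(h_{ij})$. Write $H=\tr A$, $S=|A|^2$ and $f_3=\tr A^3$. One calls $X$ a \emph{$\lambda$-hypersurface} if
\[
H+\langle X,N\rangle=\lambda
\]
for a constant $\lambda$. The case $\lambda=0$ is that of self-shrinkers of the mean curvature flow. The basic examples are the \emph{generalized cylinders} $S^k(r)\times\R^{n-k}$, $0\le k\le n$, where $k=0$ means a hyperplane. By \emph{embedded} we mean only that $X$ is injective.

Abresch and Langer \cite{AL} described the closed self-shrinking curves. Huisken \cite{H1,H2} classified self-shrinkers with $H\ge0$, bounded curvature and polynomial area growth, and Colding and Minicozzi \cite{CM} removed the curvature bound. Cheng and Wei extended this classification to every $\lambda$ under the condition
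\begin{equation}\label{cubic}
\lambda\bigl(f_3(H-\lambda)-S\bigr)\ge0,
\end{equation}
which is empty for $\lambda=0$.

\medskip
\noindent\textbf{Theorem A} (\cite[Theorem 8.1]{CW}).
\emph{A complete embedded $\lambda$-hypersurface with polynomial area growth which satisfies $H-\lambda\ge0$ and \eqref{cubic} is a generalized cylinder.}
\medskip

Later work has clarified the role of \eqref{cubic}. Heilman \cite{He} replaced it by convexity when $\lambda>0$. For $\lambda<0$ it cannot be omitted, in view of the convex examples of Chang \cite{C} and of Cheng, Lai and Wei \cite{CLW}. Lee \cite{L} proved that closed embedded mean convex $\lambda$-hypersurfaces with $\lambda\le0$ are convex.

Less is known about the area growth, which is what permits integration by parts in \cite{CM,CW}. It does not follow from completeness; see \cite{Ha,SN}. For self-shrinkers, Rimoldi \cite{R} replaced it by a weighted $L^2$ bound on $A$. Cheng and Peng \cite{CP} obtained pinching theorems without it, using a generalized maximum principle. Recently Cheng, Li and Wei \cite{CLiW} classified complete self-shrinkers of positive constant scalar curvature without it.

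In this paper we prove the following statements, none of which assumes anything on the area.
\begin{enumerate}
\item For $\lambda\ne0$ and every $n$, Theorem A holds without polynomial area growth (Theorem \ref{main}).
\item For $\lambda<0$ and every $n$, a complete immersed $\lambda$-hypersurface with $H-\lambda\ge0$ is locally convex. If \eqref{cubic} holds, its image is a generalized cylinder (Theorem \ref{convex}).
\item For $\lambda=0$ and $n\le7$, a complete immersed self-shrinker with $H\ge0$ is a generalized cylinder or the product of a self-shrinking curve with $\R^{n-1}$. The same holds for every $n$ if $|A|\le C(|X|+|X|^{-1})$ (Theorem \ref{shrinker}).
\end{enumerate}
One would like to have the classification for all complete immersions, all $\lambda$ and all $n$. We fall short of this in two cases: self-shrinkers with $n\ge8$ that violate the bound in (3), and non-embedded hypersurfaces with $\lambda>0$.

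The main difficulty is that $H-\lambda$ may tend to zero in a bounded region of space. Each time, we show that a degeneration would force a sequence of points in a bounded intrinsic ball along which a continuous function is unbounded. This contradicts completeness. Once such estimates are available, we apply the maximum principle to $A/(H-\lambda)$, following ideas of Huisken \cite{H1}, Spruck and Xiao \cite{SX} and Lee \cite{L}. Theorem A is used at the end, for hypersurfaces already known to be proper.

The paper is arranged as follows. Section 2 collects identities. In Section 3 we bound $H-\lambda$ from below when $\lambda\ne0$, and in Section 4 we deduce (1). Section 5 treats convexity and proves (2). Sections 6 and 7 are devoted to (3).

\section{Properties of $\lambda$-hypersurfaces with $H-\lambda\ge0$}

From now on $M$ is complete, $d$ is its intrinsic distance, and $D_r(p)$ is the intrinsic ball. Put
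\[
\rho=|X|,\qquad u=H-\lambda=-\langle X,N\rangle,\qquad \LL=\Delta-\langle X,\nabla\,\cdot\,\rangle .
\]
Thus $|u|\le\rho$. The following formulas are in \cite[Sections 3 and 4]{CW}:
\begin{gather}
\nabla X^T=g-uA,\qquad \nabla u=AX^T,\qquad \nabla^2u=\nabla_{X^T}A+A-uA^2,\label{first}\\
\LL u=(1-S)u+\lambda,\qquad \LL A=(1-S)A+\lambda A^2,\label{second}\\
\LL\rho^2=2(n-\rho^2-\lambda u).\label{third}
\end{gather}

\begin{lemma}\label{positive}
Suppose $u\ge0$, and suppose \eqref{cubic} if $\lambda>0$. Then either $\lambda=0$ and $X(M)$ is a hyperplane through the origin, or $u>0$. If $\lambda>0$, then $u|A|\ge1$.
\end{lemma}

\begin{proof}
If $\lambda>0$, then $H>0$, so $0<S\le f_3u\le|A|^3u$. If $\lambda\le0$, the strong maximum principle and \eqref{second} give $u>0$, or else $u\equiv0$ and $\lambda=0$. In the latter case, a flow line of $-X^T$ has speed $\rho=\rho(0)e^{-t}$ and so converges in $M$. Along it $|A|=|A|(0)e^t$ by \eqref{first}. Hence $A=0$.
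\end{proof}

When $u>0$ we set
\[
T=A/u,\qquad \xi=\nabla\log u=TX^T,\qquad \LL_u=\LL+2\langle\xi,\nabla\,\cdot\,\rangle .
\]
Let $t_1\le\dots\le t_n$ be the eigenvalues of $T$, and let $T_-$ be obtained from $T$ by replacing $t_i$ with $\min(t_i,0)$. By \eqref{second},
\begin{equation}\label{T}
\LL_uT=\lambda\,(uT^2-u^{-1}T),\qquad \tr T=1+\lambda/u .
\end{equation}

\begin{lemma}\label{Phi}
Let $u>0$, $a\ge0$ and $\Phi=|T|^2+a|T_-|^2$. At each point, $\Phi$ is touched from below by a smooth function which satisfies there
\begin{equation}\label{LPhi}
\LL_u\Phi\ge2|\nabla T|^2+2\lambda\langle uT^2-u^{-1}T,\;T+aT_-\rangle .
\end{equation}
Moreover, wherever $t_1<0$,
\begin{equation}\label{codazzi}
|t_1|\,|\xi|\le C(n)\,|\nabla T| .
\end{equation}
\end{lemma}

\begin{proof}
We have $|T_-|^2=\max_{B\le0}(2\langle T,B\rangle-|B|^2)$. Extend $B=T_-(q)$ by parallel transport along geodesics from $q$. Then \eqref{T} gives \eqref{LPhi} at $q$ for the function $|T|^2+a(2\langle T,B\rangle-|B|^2)$.

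In a principal frame, $h_{ijk}=u(T_{ij,k}+T_{ij}\xi_k)$. The Codazzi equations $h_{11j}=h_{1j1}$ and $\sum_jh_{1jj}=u\xi_1$ give
\[
t_1\xi_j=T_{1j,1}-T_{11,j}\quad(j\ne1),\qquad (1-t_1)\xi_1=\sum_jT_{1j,j}.
\]
This proves \eqref{codazzi}.
\end{proof}

\section{A lower bound for $H-\lambda$}

\begin{theorem}\label{lower}
Let $X$ be a complete immersed $\lambda$-hypersurface with $\lambda\ne0$ and $H-\lambda\ge0$. If $\lambda>0$, assume \eqref{cubic}. Then, for some $c=c(n,\lambda)>0$,
\begin{equation}\label{ulower}
H-\lambda\ge c\,(1+|X|)^{-2}.
\end{equation}
\end{theorem}

We need a local area bound that requires no bound on the curvature. It comes from a conformal change by a positive supersolution, a device going back to Fischer-Colbrie \cite{FC}. For comparison theorems of this kind see Antonelli and Xu \cite{AX}, and especially Hong and Wang \cite{HW}. We prove the crude form that we use.

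\begin{lemma}\label{volume}
Let $(M^n,g)$ be complete and $K\ge0$. Let $\omega$ be smooth on $D_1(p)$, with $\omega(p)=1$, $\omega\ge\frac12$ and
\[
\Delta\omega\le(\Ric(e,e)+K)\,\omega\quad\text{for all unit vectors }e .
\]
Let $f$ be the distance from $p$ in the metric $\omega^2g$. There are $\epsilon\in(0,\frac14]$ and $C$, depending only on $n$ and $K$, such that $\{f<\epsilon\}$ has $g$-volume at most $C$.
\end{lemma}

\begin{proof}
The set $\{f\le\frac14\}$ is compact in $D_1(p)$. Take a minimizing $\omega^2g$-geodesic $\gamma$ from $p$ in $\{f<\epsilon\}$, before its cut point, and parametrize it by $g$-arclength $s$. Put $y=\Delta f$. Since $|\nabla f|=\omega$, we have $\nabla^2f(\gamma',\cdot)=d\omega$, and hence
\[
|\nabla^2f|^2\ge|\nabla\omega|^2+\frac{(y-\omega')^2}{n-1}.
\]
Bochner's formula and the hypothesis now give
\[
\omega y'\le K\omega^2-\frac{y^2-2y\omega'}{n-1}.
\]
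Write the $g$-volume element in polar coordinates as $J\,ds\,d\theta$. Then $J'/J=(y-\omega')/\omega$. So $\kappa=(\omega J)^{1/(n-1)}$ satisfies $y=(n-1)\omega\kappa'/\kappa$, and the last inequality implies
\[
(\omega^\beta\kappa')'\le K\omega^\beta\kappa,\qquad \beta=\frac{n-3}{n-1},\qquad\kappa(0)=0,\quad\kappa'(0)=1 .
\]
Because $|\beta|\le1$ and $\omega\ge\frac12$, we have $\int\omega^{\pm\beta}ds\le4\int\omega\,ds\le4\epsilon$. Integrating twice, we get $\sup\kappa\le4\epsilon(1+4\epsilon K\sup\kappa)$. For small $\epsilon$ this gives $\kappa\le1$, so $J\le2$. As $s\le2\epsilon$, the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{lower}]
By Lemma \ref{positive}, $u>0$. We claim that there are $\Lambda\ge1$ and $c_0\le\Lambda^{-2}$, depending on $n$ and $\lambda$, with this property:
\begin{quote}
if $h=u(p)\le c_0(1+\rho(p))^{-2}$ and $\delta=\Lambda\sqrt h$, then $u<h/2$ somewhere in $D_\delta(p)$.
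\end{quote}

Suppose instead that $u\ge h/2$ on $D_\delta(p)$. On this ball $\rho\le1/\delta$ and $|H|\le C/\delta$, where $C$ denotes constants independent of $\Lambda$. Every principal curvature is at most $\sqrt{(n-1)/n}\,|A|+|H|/n$ in absolute value. So the Gauss equation gives
\[
\Ric\ge-\Bigl(1-\frac1{2n}\Bigr)S-CH^2 .
\]
Let $\alpha=1-\frac1{4n}$ and $\omega=(u/h)^\alpha$. For either sign of $\lambda$ we have $\lambda/u\le|\lambda||A|$, by Lemma \ref{positive}. Hence
\begin{align*}
\frac{\Delta\omega}{\omega}&=\alpha\Bigl(1-S+\frac\lambda u+\langle X,\xi\rangle\Bigr)-\alpha(1-\alpha)|\xi|^2\\
&\le-\alpha S+|\lambda||A|+C(1+\rho^2)\le\Ric(e,e)+C\delta^{-2}.
\end{align*}
Dilate by $1/\delta$. Lemma \ref{volume} then shows that $\{f<\epsilon\}$ has area at most $C$.

Put $v=(2-u/h)_+$, so that $v(p)=1$ and $v\le\frac32$. If $c_0$ is small, then $\LL u\le-c_1$ on $\{v>0\}$ for some $c_1=c_1(\lambda)>0$. Indeed, $\LL u\le u-|\lambda|$ if $\lambda<0$, and $\LL u\le u+\lambda-1/u$ if $\lambda>0$. In the dilated metric, $v$ is therefore a weak subsolution for the dilated operator $\LL$, with $\LL v\ge c_1\Lambda^2$ on $\{v>0\}$.

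On the dilated ball the mean curvature is bounded, and the weight $e^{-\rho^2/2}$ varies by a bounded factor. Moreover $|\nabla f|=\omega\le2$ on $\{v>0\}$. We can thus run Moser's iteration with the Michael--Simon inequality \cite{MS} and with cut-off functions of $f$. It gives
\[
1=v(p)^2\le C\int_{\{f<\epsilon/2\}}v^2\le C\int_{\{f<\epsilon/2\}}v .
\]
On the other hand, let $\eta=\eta(f)$ equal $1$ on $\{f<\epsilon/2\}$ and vanish on $\{f\ge\epsilon\}$. Testing the inequality for $v$ with $\eta^2v$, we obtain
\[
c_1\Lambda^2\int\eta^2v\le C\int v^2|\nabla\eta|^2\le C .
\]
For large $\Lambda$ these two estimates are incompatible, which proves the claim.

Now suppose $u(p_0)\le\frac{c_0}{16}(1+\rho(p_0))^{-2}$. The claim gives inductively points $p_j$ with $u(p_j)\le2^{-j}u(p_0)$ and $d(p_j,p_{j+1})\le\frac14\,2^{-j/2}$. They stay in $D_1(p_0)$, so the claim keeps applying. They converge to a zero of $u$, a contradiction.
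\end{proof}

\begin{proposition}\label{graphs}
Let $X$ be a complete $\lambda$-hypersurface, $\lambda\in\R$, which satisfies \eqref{ulower} for some $c>0$. Then there are $c',C,m>0$ such that:
\begin{enumerate}
\item each $p$ has a neighborhood in $D_1(p)$ which is a radial graph over the ball of radius $c'(1+\rho(p))^{-4}$ about $X(p)/\rho(p)$ in $S^n$;
\item $|A|\le C(1+\rho)^m$, and each $|\nabla^kA|$ is bounded on $\{\rho\le R\}$ for every $R$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $R=1+\rho(p)$. On $D_1(p)$ we have $2a\le u\le\rho\le R$, where $a=cR^{-2}/8$. The smallest singular value of the differential of $X/\rho$ is $u/\rho^2\ge2aR^{-2}$. By completeness, short geodesics of $S^n$ lift to $D_1(p)$, and (1) follows. The boundary of this graph is at distance more than $s=c''R^{-6}$ from $X(p)$ in $\R^{n+1}$, where $s\le1$.

For (2) we follow Ecker and Huisken \cite{EH}. Let $\bar u=u-a$ and $q=|A|/\bar u$. By \eqref{second}, wherever $A\neq0$,
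\[
\LL q+2\langle\nabla\log\bar u,\nabla q\rangle\ge q\Bigl(\frac aR\,S-CR^2(1+|A|)\Bigr),\qquad|\nabla\log\bar u|\le\frac Ra|A| .
\]
The function $\eta=s^2-|X-X(p)|^2$ satisfies $|\nabla\eta|\le2$ and $|\LL\eta|\le CR$ where it is positive. At a positive maximum of $\eta q$ on the graph we get
\[
R^{-3}S\le CR^3(1+|A|)\eta^{-1}+C\eta^{-2},
\]
so $\eta|A|\le CR^6$ there. This bounds $\eta q$, and hence $|A|(p)$, by a power of $R$. Schauder estimates bound the derivatives.
\end{proof}

\section{A classification of complete embedded $\lambda$-hypersurfaces}

\begin{theorem}\label{main}
Let $\lambda\ne0$. A complete embedded $\lambda$-hypersurface in $\R^{n+1}$ with $H-\lambda\ge0$ and $\lambda(f_3(H-\lambda)-S)\ge0$ is a generalized cylinder.
\end{theorem}

By Theorem \ref{lower} it suffices to prove the next proposition. Its last step is the limit leaf argument familiar from minimal laminations.

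\begin{proposition}\label{inner}
A complete embedded $\lambda$-hypersurface, $\lambda\in\R$, which satisfies \eqref{cubic} and \eqref{ulower} is a generalized cylinder.
\end{proposition}

\begin{proof}
Let $Z$ be the closure of $X(M)$. By \eqref{ulower}, $0\notin Z$. Call a smooth limit of the radial graphs of Proposition \ref{graphs} a \emph{sheet}. Through each point of $Z$ of norm at most $R$ there passes a sheet of height at most $R+1$, defined over a ball of radius $\delta(R)>0$ about that point's direction. We take $\delta$ non-increasing.

Since $X$ is injective, two sheets cannot cross. They solve the same equation, with normals pointing towards the origin. So by the strong maximum principle they are disjoint or equal over the intersection of their domains.

Let $Z_0$ be the set of points of $Z$ that come first on their ray from the origin. Take $x\in Z_0$ with $|x|\le R$, and a sheet $\Sigma$ through $x$. Suppose a point of $Z$ lies strictly below $\Sigma$, in a direction within $\delta(R+1)$ of that of $x$. Then its sheet passes strictly below $x$, which is impossible. Thus $Z_0$ contains the part of $\Sigma$ over a ball of radius $\delta(R+1)$.

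It follows that $Z_0$ is a smooth radial graph which is closed in $\R^{n+1}$. A component $M_0$ of $Z_0$ is therefore a complete embedded $\lambda$-hypersurface satisfying \eqref{cubic} and \eqref{ulower}. Its area element is $\rho^{n+1}u^{-1}$ times that of $S^n$, so it has polynomial area growth. By Theorem A, $M_0$ is a generalized cylinder.

The set $X^{-1}(M_0)$ is open and closed. If it is non-empty, then $X(M)=M_0$ and we are done. Otherwise $X(M)$ is disjoint from $M_0$ and accumulates on it. Continue the nearby sheets of $M$ along paths of $M_0$. We get normal graphs of one sign, tending to zero, over an exhaustion of the universal cover $\widetilde M_0$. After normalization and by Harnack's inequality, they converge to a positive solution on $\widetilde M_0$ of the linearized equation
\[
\LL\phi+(S+1)\phi=0 .
\]
Hence $\int\eta^2e^{-\rho^2/2}\le\int|\nabla\eta|^2e^{-\rho^2/2}$ for all compactly supported $\eta$ on $\widetilde M_0$. This is false, because the weighted area of $\widetilde M_0$ is finite, or grows linearly when $k=1$.
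\end{proof}

\section{Convexity of complete $\lambda$-hypersurfaces}

\begin{theorem}\label{convex}
Let $X$ be a complete immersed $\lambda$-hypersurface with $\lambda<0$ and $H-\lambda\ge0$. Then $A\ge0$. Either $X$ embeds $M$ as the boundary of a convex body, or $X(M)=\Gamma\times\R^{n-1}$ for a complete locally convex $\lambda$-curve $\Gamma$. If \eqref{cubic} holds, then $X(M)$ is a generalized cylinder.
\end{theorem}

\begin{remark}
Lee \cite{L} obtained convexity for closed embedded $M$ under the stronger condition $H\ge0$. By \cite{C,CLW}, the last assertion fails without \eqref{cubic}.
\end{remark}

We include $\lambda=0$ in the preparations, for use in Section 6.

\begin{lemma}\label{growth}
Given $a\ge0$ and $K\ge1$, there is $\vartheta=\vartheta(n,a,K)>0$ with the following property. Let $\lambda=0$, $H>0$ and $0<r\le1$. Suppose that $|A|\le K/r$ on $D_r(p)$, and that at $p$
\[
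\rho\le Kr,\qquad r^2|T|\ge1/K,\qquad t_1\le-|T|/K .
\]
Then $\Phi=|T|^2+a|T_-|^2$ satisfies $\sup_{D_r(p)}\Phi\ge(1+\vartheta)\Phi(p)$.
\end{lemma}

\begin{proof}
Take a sequence of counterexamples with $\vartheta\to0$. Dilate each by $1/r$ about the origin, and mark the dilated quantities with a tilde. Put $\hat T=T/|T(p)|$ and $\mu=r^2|T(p)|\ge1/K$. Then
\[
\tilde A=\mu\tilde u\,\hat T,\qquad\tilde\nabla\log u=\mu\,\hat T\tilde X^T .
\]
The tensors $\tilde A$, $\hat T$ and the vector $\tilde X$ are bounded on the unit ball. By \eqref{second}, \eqref{T} and the Harnack and Schauder estimates, a subsequence of the hypersurfaces converges smoothly near $p$, together with $\log(u/u(p))$ and $\hat T$.

In the limit, $\Phi(\hat T)$ has a maximum at $p$. By \eqref{LPhi} and the strong maximum principle it is constant, and $\hat T$ is parallel. The least eigenvalue of $\hat T$ is at most $-1/K$. So \eqref{codazzi} shows that the limit of $\tilde\nabla\log u$ vanishes. As $\mu\ge1/K$, we get $\hat T\tilde X^T=0$.

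Differentiating this identity gives $\hat T=\hat T\cdot\tilde u\tilde A$. At $p$ the limit of $\tilde u\tilde A$ is a non-negative multiple of $\hat T$. Hence $\hat T(p)\ge0$, a contradiction.
\end{proof}

\begin{proposition}\label{pinch}
Let $X$ be complete with $\lambda\le0$ and $u>0$. If $|T|\le C(1+\rho)^m$ for some $C$ and $m$, then $A\ge0$.
\end{proposition}

\begin{proof}
Note that $|A|$ and $|\xi|$ are at most $\rho|T|$, so they are bounded on each set $\{\rho\le R\}$. Since $\tr T\le1$, we have $|T|\le C(n)(1+|T_-|)$.

Suppose $t_1(p_0)=-2\eta<0$. For large $a$, the inequality $\Phi\ge\Phi(p_0)/2$ implies both $|T_-|\ge\eta$ and $\tr T^3+a\tr T_-^3\le0$. Fix such an $a$. On $\{\Phi\ge\Phi(p_0)/2\}$ we have $t_1^2\ge c\,\Phi$, and Lemma \ref{Phi} gives
\begin{equation}\label{gain}
\LL_u\Phi\ge\bigl(c|\xi|^2+2|\lambda|/u\bigr)\Phi
\end{equation}
with $c>0$.

For small $\delta,\delta'>0$ consider
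\[
F=\log\Phi-\delta\rho^2-\delta'\sqrt{1+d(p_0,\cdot)^2}.
\]
By the growth assumption and completeness, $F$ has a maximum point $q$. Comparing with $p_0$, we see that $\Phi(q)\ge\Phi(p_0)/2$, and that $\rho(q)$ is bounded independently of $\delta'$.

Apply the Laplacian comparison theorem only on the final segment, of length at most one, of a minimizing geodesic from $p_0$ to $q$. It gives $\LL_u\sqrt{1+d^2}\le C(\delta)$ at $q$, in the barrier sense. At $q$ we also have $|\nabla\log\Phi|\le2\delta\rho+\delta'$. So \eqref{gain} and \eqref{third} yield
\[
c|\xi|^2+\frac{2|\lambda|}u\le4\delta^2\rho^2+\delta\bigl(2n-2\rho^2+2|\lambda|\rho+4|\xi|\rho\bigr)+C(\delta)\delta' .
\]
Use $4\delta|\xi|\rho\le c|\xi|^2+4\delta^2\rho^2/c$. For $\delta$ small, and then $\delta'$ small, we obtain at $q$
\[
\delta\rho^2+2|\lambda|/u\le C(n,\lambda)\,\delta .
\]
Thus $\rho(q)^2\le C(n,\lambda)$. If $\lambda<0$, then $u\le\rho$ gives a contradiction as $\delta\to0$.

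If $\lambda=0$, let $\delta'\to0$ and then $\delta\to0$. The values $\Phi(q)$ tend to $\sup_M\Phi$, which is therefore finite. At these points $q$, Lemma \ref{growth} applies with $r=1$ and a fixed $K$. This is again a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{convex}]
Theorem \ref{lower} and Proposition \ref{graphs} show that $|T|$ grows at most polynomially. So $A\ge0$ by Proposition \ref{pinch}.

Sacksteder's theorem \cite{Sa} says that a complete hypersurface with non-negative, not identically zero, sectional curvature is embedded as the boundary of a convex body. In that case the area growth is polynomial, and Theorem A applies whenever \eqref{cubic} holds.

Otherwise $M$ is flat, and $X(M)=\Gamma\times\R^{n-1}$ by Hartman and Nirenberg \cite{HN}. By \eqref{first}, the curvature of $\Gamma$ is
\begin{equation}\label{curve}
k=k_0\,e^{|\Gamma|^2/2}
\end{equation}
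for a constant $k_0\ge0$. If $k_0=0$, then $\Gamma$ is a line. If $k_0>0$, then $\Gamma$ and $u$ are bounded, because $k\le|\Gamma|+|\lambda|$. Condition \eqref{cubic} now reads $ku\le1$. With respect to arclength on $\Gamma$,
\[
\bigl(e^{-|\Gamma|^2/2}u'\bigr)'=e^{-|\Gamma|^2/2}\,k(1-ku)\ge0 .
\]
If $u'\ne0$ somewhere, $|u'|$ would be bounded below on a half-line, and $u$ would be unbounded. So $k$ is constant, and $\Gamma$ is a circle about the origin by \eqref{curve}.
\end{proof}

\section{Complete mean convex self-shrinkers}

\begin{theorem}\label{shrinker}
Let $X:M^n\to\R^{n+1}$ be a complete immersed self-shrinker with $H\ge0$. Suppose that $n\le7$, or that for some constant $C_0$
\begin{equation}\label{bound}
|A|\le C_0\bigl(|X|+|X|^{-1}\bigr).
\end{equation}
Then $X(M)$ is a generalized cylinder, or $X(M)=\Gamma\times\R^{n-1}$ for a complete self-shrinking curve $\Gamma$ of positive curvature. If $X$ is embedded, it is a generalized cylinder.
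\end{theorem}

\begin{remark}
The curves $\Gamma$ need not be closed \cite{Ha}, so non-proper examples do occur. Condition \eqref{bound} holds if the scalar curvature $H^2-S$ is bounded below. It also allows the curvature to blow up like that of a cone at the origin.
\end{remark}

\begin{corollary}\label{scalar}
In every dimension, a complete self-shrinker of non-negative scalar curvature is one of the hypersurfaces in Theorem \ref{shrinker}.
\end{corollary}

This contains \cite[Theorem 1.1]{CLiW}, where the scalar curvature is a positive constant. The essential step is the following estimate.

\begin{proposition}\label{ratio}
A complete self-shrinker with $H>0$ and \eqref{bound} satisfies $|T|\le C(1+\rho^2)$.
\end{proposition}

\begin{proof}
Put $r=c_0\min(\rho,\rho^{-1})$, with $c_0\le\frac12$ so small that $|A|\le1/r(p)$ on $D_{r(p)}(p)$. The Harnack and Schauder estimates for $\LL H=(1-S)H$ give
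\begin{equation}\label{harnack}
r|\nabla H|+r^2|\nabla^2H|\le CH .
\end{equation}

\emph{Step 1: a strict subsolution.}
Let $\varepsilon=(r^2|T|)^{-1}$, and consider points where $\varepsilon\le1$. There $H=\varepsilon r^2|A|$. So \eqref{first} and \eqref{harnack} give
\begin{equation}\label{cone}
H\le\varepsilon|A|,\qquad H\le\varepsilon\rho,\qquad|\nabla_{X^T}A+A|\le C\varepsilon|A| .
\end{equation}
In particular $\langle X,\nabla\log|A|\rangle=-1+O(\varepsilon)$ and $|\nabla\rho|^2=1+O(\varepsilon)$.

Let $Z_{ijk}=h_{ijk}-h_{ij}\nabla_k\log|A|$. Then $\LL|A|=(1-S)|A|+|Z|^2/|A|$, and
\[
\sum_iZ_{ijk}\langle X,e_i\rangle=(\nabla_{X^T}A)_{jk}-H_{,j}\nabla_k\log|A| .
\]
The right side is $-A$, plus a matrix of rank at most one, plus $O(\varepsilon|A|)$. The squared distance from $A$ to the matrices of rank at most one is $S$ minus the largest squared principal curvature. Since $H\le\varepsilon|A|$, this is at least $(\frac1n-C\varepsilon)S$. Hence $\rho^2|Z|^2\ge(\frac1n-C\varepsilon)S$.

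For a function $\chi(\rho)\ge0$ put $\mathcal D\chi=\chi''+(\frac{n-3}\rho-\rho)\chi'$. The preceding estimates give
\begin{equation}\label{weight}
\frac{\LL_u(|T|\chi)}{|T|}\ge\mathcal D\chi+\frac{\chi}{n\rho^2}-C\varepsilon\Bigl(\frac\chi{\rho^2}+\frac{|\chi'|}\rho+|\chi''|\Bigr).
\end{equation}
Choose a smooth $s(\rho)\in[-2,0]$ with $s=0$ for $\rho\le n+1$, $s=-2$ for large $\rho$, and $|\rho s'|\le\frac1{4n}$. Define $\chi$ by $\chi(0)=1$ and $\rho\chi'=s\chi$. Then
\[
\mathcal D\chi=\frac\chi{\rho^2}\bigl(\rho s'+s(s+n-4-\rho^2)\bigr)\ge-\frac{\chi}{4n\rho^2},
\]
and $\mathcal D\chi\ge0$ for large $\rho$.

For small $b>0$ let $\chi_b=(\chi-b)_+$ and $G=|T|\chi_b$. Where $\chi_b>0$ we have $\mathcal D\chi_b\ge-\chi_b/(2n\rho^2)$. On $\{\rho\ge1\}$ we have $\chi\le Cr^2$, so $G\ge\Lambda$ implies $\varepsilon\le C\chi_b/(\Lambda\chi)$. Now apply \eqref{weight} to $\chi_b$. For a large $\Lambda$ independent of $b$, we get
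\begin{equation}\label{strict}
\LL_uG\ge\frac G{4n\rho^2}\qquad\text{on }\{\rho\ge1,\ G\ge\Lambda\}.
\end{equation}

\emph{Step 2: $G$ increases by a definite factor.}
Fix $b$. The support of $G$ lies in a set $\{\rho\le\rho_b\}$. From here on constants other than $\Lambda$ may depend on $b$. We claim that there is $\vartheta>0$ such that, if $G(p)\ge\Lambda$, some point $q$ satisfies
\[
G(q)\ge(1+\vartheta)G(p),\qquad d(p,q)\le\ell(p):=\max\bigl(r(p),|T(p)|^{-1/2}\bigr).
\]

Let $\rho(p)\ge2$, and suppose the claim fails. Then $G-2\vartheta G(p)\,d(p,\cdot)^2/r(p)^2$ has an interior maximum in $D_{r(p)}(p)$, at which $G\ge G(p)$. Since $A$ and $\xi$ are bounded on this ball, \eqref{strict} and Laplacian comparison give $1\le C\vartheta$. This is false for small $\vartheta$.

Let $\rho(p)\le2$. Then $G=(1-b)|T|$ on $D_\ell(p)$, and we may assume $|T|\le2|T(p)|$ there. We check the hypotheses of Lemma \ref{growth} with $a=0$ and radius $\ell=\ell(p)$. Clearly $\rho(p)\le C\ell$ and $\ell^2|T(p)|\ge1$. Since $\tr T=1$ and $\Lambda$ is large, $t_1(p)\le-|T(p)|/C$. Finally $|A|\le C/\ell$ on $D_\ell(p)$: this is the definition of $r$ if $\ell=r(p)$, and follows from $|A|\le\rho|T|$ otherwise. The lemma proves the claim.

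\emph{Step 3: use of completeness.}
Suppose $G\ge\Lambda$ somewhere. Step 2 gives points $p_k$ and a number $\gamma>0$ with
\[
|T(p_k)|\ge e^{2\gamma k},\qquad\rho(p_k)\le\rho_b,\qquad d(p_k,p_{k+1})\le\ell(p_k).
\]
The sum of the $\ell(p_k)$ may diverge. Nevertheless we show that $(p_k)$ is bounded in $M$, by moving the sequence towards the origin.

Let $\varphi_t$ be the flow of $-X^T$. By \eqref{first}, for a tangent vector $V$ carried by the flow,
\begin{equation}\label{flow}
\frac{d}{dt}\log\rho=-1+\frac{H^2}{\rho^2},\qquad\frac d{dt}\log|V|=-1+\frac{HA(V,V)}{|V|^2}.
\end{equation}
Take a small $\alpha\in(0,\gamma)$, and set
\[
s_k=e^{-\alpha k},\qquad\tau_k=\max\bigl(0,\log(\rho(p_k)/s_k)\bigr),\qquad\bar p_k=\varphi_{\tau_k}(p_k).
\]
Since $\ell(p_k)\le\max(\rho(p_k)/2,s_k)$, we have $|\tau_{k+1}-\tau_k|\le C$. We claim that, for large $k$,
\begin{equation}\label{short}
d(\bar p_k,\bar p_{k+1})\le Cs_k,\qquad d(p_k,\bar p_k)\le C .
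\end{equation}
If $\rho(p_k)\le2s_k$, this is immediate, because $\tau_k$ and $\tau_{k+1}$ are bounded and the flow has speed at most $\rho$.

Suppose $\rho(p_k)>2s_k$. For large $k$ we then have $\ell(p_k)=r(p_k)$. Let $\sigma$ be a minimizing geodesic from $p_k$ to $p_{k+1}$. Its length is at most $\rho(p_k)/2$. For $0\le t\le\tau_k$, the curve $\varphi_t(\sigma)$ lies in $\{s_k/2\le\rho\le2\rho_b\}$. In this set $\rho|A|+\rho|\xi|\le C$, by \eqref{bound} and \eqref{harnack}.

Now $H(p_k)\le Cs_k^{-1}e^{-2\gamma k}$. Integrating $\xi$ along $\sigma$ and then along the flow, we find on all these curves
\[
H\le Cs_k^{-C}e^{-2\gamma k},
\]
with $C$ independent of $\alpha$. We choose $\alpha$ so small that the right side is at most $s_k^2$ for large $k$. Then $H|A|+H/\rho\le Cs_k$ on these curves.

Since $s_k\tau_k\to0$, \eqref{flow} shows that up to time $\tau_k$ the flow multiplies both $\rho$ and lengths along $\sigma$ by at most $2e^{-t}$. Thus $d(p_k,\bar p_k)\le2\rho_b$, and $\varphi_{\tau_k}(\sigma)$ has length at most $Cs_k$ and lies in $\{\rho\le Cs_k\}$. Its endpoint is joined to $\bar p_{k+1}$ by a flow line of bounded duration, hence of length at most $Cs_k$. This proves \eqref{short}.

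By \eqref{short} the sequence $(p_k)$ is bounded, hence relatively compact. This contradicts $|T(p_k)|\to\infty$. Therefore $|T|\chi_b<\Lambda$ on $M$, and we let $b\to0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{shrinker}]
By Lemma \ref{positive} we may assume $H>0$. For $n\le7$, \eqref{bound} is proved in Theorem \ref{curvature} below. Propositions \ref{ratio} and \ref{pinch} give $A\ge0$. As in the proof of Theorem \ref{convex}, either Theorem A applies, or $X(M)=\Gamma\times\R^{n-1}$. In the second case $H\ge k_0>0$ by \eqref{curve}. So if $X$ is embedded, Proposition \ref{inner} applies.
\end{proof}

\begin{proof}[Proof of Corollary \ref{scalar}]
We have $|A|\le|H|\le\rho$, which gives \eqref{bound}. Also $|\nabla H|\le\rho|H|$ by \eqref{first}. So either $H\equiv0$ or $H$ has no zero, and we can choose $N$ with $H\ge0$.
\end{proof}

\section{A curvature estimate in dimensions at most seven}

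\begin{theorem}\label{curvature}
Every complete self-shrinker with $H>0$ and $n\le7$ satisfies \eqref{bound}.
\end{theorem}

We use the stable Bernstein theorem: \emph{a complete two-sided stable minimal immersion $\Sigma^m\to\R^{m+1}$ with $m\le6$ is flat.} It is classical for $m=2$. It is due to Chodosh and Li \cite{CL} for $m=3$, to Chodosh, Li, Minter and Stryker \cite{CLMS} for $m=4$, and to Mazet \cite{M} for $m=5$. The case $m=6$, which we need only for $n=6,7$, is the recent preprint of Hong, Li and Wang \cite{HLW}.

That theorem fails for $m=7$, and we replace it by the next lemma. The continuation argument is modelled on one of Hauswirth, Rosenberg and Spruck \cite{HRS} for surfaces.

\begin{lemma}\label{seven}
Let $\Sigma^7\to\R^8$ be a complete stable minimal immersion with bounded curvature and $\psi=\langle N,e_8\rangle\ge0$. Then $\Sigma$ is flat.
\end{lemma}

\begin{proof}
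If $\psi\equiv0$, the universal cover is the product of a line and a stable minimal hypersurface in $\R^7$, so it is flat. Otherwise $\psi>0$, since $\psi$ is a Jacobi field, and $\Sigma$ is locally a graph over $\R^7$. By Harnack's inequality and the first case, we have:
\begin{quote}
$(*)$ if $\psi(p_i)\to0$, then the translates of $\Sigma$ centered at $p_i$ subconverge smoothly to a vertical hyperplane.
\end{quote}

\emph{Walls.}
Suppose a piece of $\Sigma$ is the graph of $w$ over an open ball $B\subset\R^7$, and does not continue as a graph across $y\in\partial B$. By the curvature bound, $\psi\to0$ on this graph as $x\to y$. Each limit given by $(*)$ must lie over $P=T_y\partial B$. Otherwise we could move from $x$ into $B$ along the limit hyperplane, and $\psi$ would tend to zero over a compact subset of $B$.

Choose coordinates with $y=0$, $P=\{x_1=0\}$ and $B\subset\{x_1>0\}$. Along the radius of $B$ ending at $y$, the function $w$ is eventually monotone. It is unbounded there, by completeness; say $w\to+\infty$.

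By $(*)$, for each $R$ the part of $\Sigma$ around the lift of this radius is a horizontal graph $x_1=\phi(x',x_8)$ over $\{|x'|\le R,\ x_8\ge z_R\}$, and $\phi\to0$ as $x_8\to\infty$. Since $\psi>0$, the derivative $\partial_8\phi$ has no zero, so it is negative. Solving for $x_8$, we see that $w$ continues from near $y$ to a one-sided neighborhood of all of $P$, and tends to infinity along $P$. We call such a hyperplane $P$ a \emph{wall}.

\emph{The domain of the graph.}
If $\Sigma$ is not an entire graph, a maximal ball produces a wall $P$. For $y\in P$, consider the open balls in $\{x_1>0\}$ tangent to $P$ at $y$. Let $a(y)>0$ be the supremum of the radii of those to which $w$ continues. If some $a(y)$ is infinite, then $w$ is defined on a half-space.

Suppose $a$ is finite. It is lower semicontinuous, because $w$ is already defined on a one-sided neighborhood of $P$. The maximal ball at $y$ touches a second wall $P'$. For $y'\in P$ near $y$, the maximal ball at $y'$ cannot cross $P'$, along which $|w|\to\infty$. Hence $a(y')\le L(y')$, where $L(y')$ is the radius of the ball tangent to $P'$ and tangent to $P$ at $y'$. The function $L$ is affine, and $L(y)=a(y)$.

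So $a$ is continuous and concave on $P$. Being positive, it is constant. Thus $P'$ is parallel to $P$, and $w$ is defined on the slab between them.

We conclude that $\Sigma$ is a graph over $\R^7$, a half-space or a slab, with infinite boundary values. An entire minimal graph over $\R^7$ is flat, by Simons \cite{Si}. In the other two cases $\Sigma$ is an area-minimizing boundary, by calibration and the convexity of the domain. Its tangent cone at infinity lies in a half-space, so it is a hyperplane of multiplicity one. By the monotonicity formula $\Sigma$ is flat.
\end{proof}

\begin{proof}[Proof of Theorem \ref{curvature}]
Let $r=\frac12\min(\rho,\rho^{-1})$, and suppose $r(p_i)|A|(p_i)\to\infty$. Let $q_i$ maximize $|A|\,(r(p_i)-d(p_i,\cdot))$ on $D_{r(p_i)}(p_i)$, and put $Q_i=|A|(q_i)$. Then
\[
Q_i\to\infty,\qquad\rho(q_i)/Q_i\to0,\qquad\rho(q_i)Q_i\to\infty .
\]
Dilate by $Q_i$ about $X(q_i)$. A subsequence converges to a complete two-sided minimal immersion $\Sigma$, with $|A|\le2$ and with $|A|=1$ at the base point. By \eqref{second} and Harnack's inequality, $H/H(q_i)$ converges to a positive Jacobi field. So $\Sigma$ is stable.

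Moreover $-X/\rho(q_i)$ converges to a constant unit vector $e$, and $\langle N,e\rangle=\lim H/\rho(q_i)\ge0$. Hence $\Sigma$ is flat, by the stable Bernstein theorem if $n\le6$ and by Lemma \ref{seven} if $n=7$. This is a contradiction.
\end{proof}

\end{document}
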